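\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ga}{\mathrm{Ga}}
\newcommand{\sq}{\square}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Busemann process without intertwining]{The Busemann process of the directed polymer model without intertwining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bates, Fan and Sepp\"al\"ainen on the distribution of the Busemann process of the planar directed polymer. For general i.i.d.\ weights, the triangle inequality shows that jointly stationary solutions of the discrete stochastic heat equation are strictly ordered by their slopes. This characterizes the joint law of the Busemann functions. For inverse-gamma weights, a Darboux transformation removes one direction and leaves a copy of the Busemann process in a new i.i.d.\ environment. Induction on the number of directions then gives the explicit law on a lattice level and the Poisson description on an edge. The latter says that a negative exponential of the Busemann function is a gamma process. We also recover strict monotonicity and the fact that all edges share one set of discontinuities.
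\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation of this paper}
A Busemann function records the limiting difference of two passage times, or two free energies, as their common endpoint recedes in a fixed direction. These functions entered the study of random growth through Newman \cite{New} and Hoffman \cite{Hof}. For the planar lattice polymer they were first obtained in \cite{GRSY}, with the inverse-gamma weights of \cite{Sep}. Janjigian and Rassoul-Agha \cite{JR} then constructed them for general i.i.d.\ weights, as one process indexed by all directions.

The law of this \emph{Busemann process} was determined by Bates, Fan and Sepp\"al\"ainen \cite{BFS}. Their description has three parts.
\begin{enumerate}[label=(\roman*)]
\item For general weights, the joint law of finitely many Busemann functions on a horizontal line is the only shift-ergodic invariant measure, with the appropriate means, of a certain Markov chain.
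\item For inverse-gamma weights, this law is an explicit image of a product measure.
\item For inverse-gamma weights, the process on one edge has independent increments, and its jumps form a planar Poisson process.
\end{enumerate}
We give a shorter proof of all three parts in their original generality (Theorems \ref{t:law}, \ref{t:level} and \ref{t:edge}). The same tools yield the regularity theorems of \cite{BFS} for nearest-neighbor edges (Theorem \ref{t:reg}). No regularity of the shape function is assumed.

From the polymer literature we use only the construction of the process in \cite{JR} and the formula for the inverse-gamma shape function. Both are also inputs to \cite{BFS}. We do not revisit the further results of that paper on nonadjacent vertices, competition interfaces, geometric RSK and the zero-temperature limit.

\subsection{Earlier work}
The proof in \cite{BFS} follows a scheme used for exponential last-passage percolation (LPP) in \cite{FS}, with roots in \cite{FM}. An auxiliary Markov chain with product invariant measures is intertwined with the dynamics of the Busemann functions. The invariant measure is identified through a contraction in the $\bar\rho$ distance and an ergodic decomposition. Independent increments are extracted from a triangular array by nested inductions.

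Other approaches have since appeared in related models. In exponential LPP, the joint law is derived in \cite{BEMSS} from a permutation invariance and from Busemann functions of inhomogeneous environments. Permuting parameters also produces jointly stationary measures for the half-space inverse-gamma polymer \cite{DZ}. In Brownian LPP, the independent inputs of the analogue of (ii) are identified in \cite{DV} as differences of multi-path Busemann functions.

For general weights, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} recently proved that the polymer Busemann process is a function of the weights and is strongly unique. This simplifies the general part of \cite{BFS}. Their proof rests on the coalescence, total ordering and closedness of the extremal Gibbs measures. For the weights considered here, strong existence and uniqueness (Corollary \ref{c:uniq}) is their result, and we contribute a direct proof.

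\subsection{Method of proof}
We regard exponentiated Busemann functions as positive solutions of a linear lattice equation, and make two observations.

The first is that the discrepancy between two solutions is conserved across each lattice square. By the triangle inequality its absolute value can only lose mass, and stationarity permits no loss. So the discrepancy has constant sign (Proposition \ref{p:order}), and (i) follows. This is a one-square version of the $L^1$ arguments used for exclusion processes \cite{Lig}, queues \cite{Cha}, polymers \cite{JR2} and the stochastic Burgers equation \cite{DGR}.

The second is that a Wronskian of two solutions solves the same equation with dual weights. This is a lattice form of the classical Darboux transformation, which was applied to the continuum heat equation in \cite{OW}. It plays the role that the identity \cite[Lem.~A.5]{BS} plays in \cite{BFS}. In the inverse-gamma case the dual weights are again i.i.d.\ inverse-gamma. Uniqueness therefore forces the transformed solution to be a Busemann solution of the dual environment (Proposition \ref{p:remove}). Parts (ii) and (iii) each follow from this fact by one short induction.

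\subsection{Organization of the paper}
Section \ref{s:model} sets up the model. The theorems are stated in Section \ref{s:gen} for general weights and in Section \ref{s:ig} for inverse-gamma weights. They are proved in Sections \ref{s:pfgen} and \ref{s:pfig}.

\subsection{Notation and conventions}
We write $e_1,e_2$ for the standard basis and order $\Z^2$ coordinatewise. Row $t$ of a field $(X_x)_{x\in\Z^2}$ is $X(t)=(X_{(k,t)})_{k\in\Z}$. Directions lie in the open segment $]e_2,e_1[$, and $\zeta\prec\xi$ means $\zeta\cdot e_1<\xi\cdot e_1$. The law $\Ga(\lambda)$ has density $s^{\lambda-1}e^{-s}/\Gamma(\lambda)$, and $\Ga^{-1}(\lambda)$ is the law of the reciprocal. The digamma and trigamma functions are $\psi_0=\Gamma'/\Gamma$ and $\psi_1=\psi_0'$. The function $\sgn$ takes values in $\{-1,0,1\}$.

\section{Directed polymer model: definitions and prior results}\label{s:model}

\subsection{Random environment and eternal solutions}
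Our standing assumption is that
\begin{equation}\label{e:ass}
(W_x)_{x\in\Z^2}\text{ are positive, i.i.d., nonconstant, and }\E|\log W_0|^{2+\varepsilon}<\infty\text{ for some }\varepsilon>0.
\end{equation}
A \emph{solution} for the weights $W$ is a function $Z\colon\Z^2\to\R$ such that
\begin{equation}\label{e:she}
Z(x)=W_x\,[Z(x-e_1)+Z(x-e_2)]\qquad\text{for all }x\in\Z^2.
\end{equation}
A positive solution is described by its \emph{ratios} $I,J$ or by their reciprocals $p,q$:
\[
I_x=\frac1{p_x}=\frac{Z(x)}{Z(x-e_1)},\qquad J_x=\frac1{q_x}=\frac{Z(x)}{Z(x-e_2)}.
\]
With $w_x=1/W_x$, these satisfy
\begin{equation}\label{e:pq}
p_x+q_x=w_x,\qquad \frac{p_x}{q_x}=\frac{p_{x-e_2}}{q_{x-e_1}}.
\end{equation}
In particular $I_x,J_x>W_x$, and $J$ is determined by $W$ and $I$. Conversely, positive fields $p,q$ that satisfy \eqref{e:pq} come from a positive solution, unique up to a constant factor. Primes and superscripts on $Z$ are passed on to $I,J,p,q$.

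\subsection{Busemann process}
The partition function from $u$ to $v$ is the sum, over up-right paths from $u$ to $v$, of the product of the weights visited after $u$. Its exponential growth rate along the ray through $\xi$ is the \emph{shape function} $\Lambda(\xi)$, which is concave and homogeneous of degree one. We denote by $\nabla\Lambda(\xi\pm)$ the one-sided limits of its gradient with respect to $\prec$.

\begin{theoremA}[{\cite[Thms.~4.4 and 4.7, Lem.~4.12]{JR}}]
Assume \eqref{e:ass}. On a suitable probability space that carries the weights there are positive solutions $Z^{\xi\sq}$, for $\xi\in\,]e_2,e_1[$ and $\sq\in\{-,+\}$, with the properties below. The \emph{Busemann functions} are $B^{\xi\sq}_{x,y}=\log Z^{\xi\sq}(y)-\log Z^{\xi\sq}(x)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The joint law of the weights and all the ratios is translation invariant.
\item The maps $\xi\mapsto I^{\xi-}_x$ and $\xi\mapsto I^{\xi+}_x$ are the left- and right-continuous versions of one nonincreasing function.
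\item For each fixed $\xi\sq$, the variable $B^{\xi\sq}_{x,y}$ is integrable with mean $\nabla\Lambda(\xi\sq)\cdot(y-x)$, and $n^{-1}B^{\xi\sq}_{-ne_1,0}\to\nabla\Lambda(\xi\sq)\cdot e_1$ almost surely.
\item If $A$ is a quadrant $\{y:y\le x\}$ or a half-plane $\{y:y\cdot e_2\le t\}$, then the weights outside $A$ are independent of the weights and ratios indexed by $A$.
\end{enumerate}
\end{theoremA}

\section{Main results under general i.i.d.\ weights}\label{s:gen}

\subsection{Busemann process indexed by directions}

\begin{theorem}[{\cite[Thms.~3.1 and 3.2]{BFS}}]\label{t:reg}
Under \eqref{e:ass}, the following hold with probability one.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\zeta\prec\eta$ and $\Lambda$ is not linear on $[\zeta,\eta]$, then $I^{\zeta+}_x>I^{\eta-}_x>W_x$ and $W_x<J^{\zeta+}_x<J^{\eta-}_x$ for every $x$.
\item The set $\{\xi:B^{\xi-}_{x-e_r,x}\ne B^{\xi+}_{x-e_r,x}\}$ does not depend on $x\in\Z^2$ or $r\in\{1,2\}$. It contains every direction at which $\Lambda$ is not differentiable.
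\end{enumerate}
\end{theorem}

\subsection{Joint distribution of the Busemann process}
For $Y,X\in\R_{>0}^\Z$ define, whenever the series converge,
\begin{equation}\label{e:D}
S(Y,X)_k=\sum_{i\le k}Y_i\prod_{j=i+1}^k\frac{Y_j}{X_j},\qquad D(Y,X)_k=X_k\,\frac{S(Y,X)_k}{S(Y,X)_{k-1}}.
\end{equation}
The \emph{update map} $D$ commutes with the shift of $k$. It is also \emph{causal}: $D(Y,X)_k$ depends only on the coordinates with indices $\le k$. Put
\[
\mathbf T_Y(X^1,\dots,X^N)=\bigl(D(Y,X^1),\dots,D(Y,X^N)\bigr).
\]
The \emph{parallel process} is the Markov chain on $N$-tuples of sequences whose step from time $t-1$ to time $t$ applies $\mathbf T_{W(t)}$, where the row $W(t)$ is independent of the past.

\begin{theorem}[{\cite[Thm.~3.4]{BFS}}]\label{t:law}
Assume \eqref{e:ass}. Fix directions $\xi_1,\dots,\xi_N$ and signs $\sq_1,\dots,\sq_N$, and put $m_i=\nabla\Lambda(\xi_i\sq_i)\cdot e_1$. Then $\bigl(I^{\xi_1\sq_1}(t),\dots,I^{\xi_N\sq_N}(t)\bigr)_{t\in\Z}$ is a stationary version of the parallel process. Its law at a fixed time is stationary and ergodic under the shift. It is the only invariant distribution that has this property and satisfies $\E\log X^i_0=m_i$ for all $i$.
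\end{theorem}

\section{Main results under inverse-gamma weights}\label{s:ig}

\subsection{Inverse-gamma basics}
Fix $\alpha>0$ and assume that
\begin{equation}\label{e:ig}
(W_x)_{x\in\Z^2}\text{ are i.i.d.\ with law }\Ga^{-1}(\alpha).
\end{equation}
For $\rho\in(0,\alpha)$, let $\xi(\rho)$ be the direction proportional to $(\psi_1(\rho),\psi_1(\alpha-\rho))$. This is a decreasing bijection onto $]e_2,e_1[$. By the explicit formula in \cite{Sep}, $\Lambda$ is differentiable and
\begin{equation}\label{e:slope}
\nabla\Lambda(\xi(\rho))\cdot e_1=-\psi_0(\alpha-\rho),
\end{equation}
which is strictly increasing in $\rho$. We abbreviate $Z^\rho=Z^{\xi(\rho)-}$. For fixed $\rho$ the two signs give the same ratios almost surely, by Theorem A(b) and (c).

\subsection{Global Busemann process}
Define maps on tuples of sequences by
\begin{equation}\label{e:bD}
\mathbf D(Y^1)=Y^1,\qquad \mathbf D(Y^1,\dots,Y^n)=\bigl(Y^1,\ \mathbf T_{Y^1}\mathbf D(Y^2,\dots,Y^n)\bigr).
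\end{equation}
The components of $\mathbf D(Y^1,\dots,Y^n)$ are $Y^1$, $D(Y^1,Y^2)$, $D(Y^1,D(Y^2,Y^3))$, and so on. This is the map $\mathbf D^{(n)}$ of \cite{BFS}.

\begin{theorem}[{\cite[Thm.~4.1]{BFS}}]\label{t:level}
Assume \eqref{e:ig} and let $0=\rho_0<\rho_1<\dots<\rho_N<\alpha$. Let $Y^i_k\sim\Ga^{-1}(\alpha-\rho_i)$, for $0\le i\le N$ and $k\in\Z$, be independent. Then for every $t\in\Z$,
\[
\bigl(W(t),I^{\rho_1}(t),\dots,I^{\rho_N}(t)\bigr)\overset{d}{=}\mathbf D(Y^0,Y^1,\dots,Y^N).
\]
\end{theorem}

\subsection{Busemann process across an edge}
Extend the parameter range by setting $(p^0_x,q^0_x)=(w_x,0)$ and $(p^\alpha_x,q^\alpha_x)=(0,w_x)$. Thus $-\log p^\rho_x=B^{\xi(\rho)-}_{x-e_1,x}$ for $0<\rho<\alpha$, while $-\log p^0_x=\log W_x$. Let $\mathcal N$ be a Poisson point process on $(0,\alpha)\times\R_{>0}$, independent of the weights, with intensity
\[
\frac{e^{-y(\alpha-s)}}{1-e^{-y}}\,ds\,dy.
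\]

\begin{theorem}\label{t:edge}
Assume \eqref{e:ig} and fix $x\in\Z^2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(q^\rho_x)_{0\le\rho\le\alpha}$ is a gamma process: its increments are independent, and $q^\sigma_x-q^\rho_x\sim\Ga(\sigma-\rho)$ for $\rho<\sigma$.
\item \textup{(\cite[Thm.~4.2]{BFS})} As c\`adl\`ag processes indexed by $\rho\in[0,\alpha)$,
\[
\bigl(-\log p^\rho_x\bigr)_\rho\overset{d}{=}\Bigl(\log W_x+\sum_{(s,y)\in\mathcal N,\ s\le\rho}y\Bigr)_\rho.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The two parts are equivalent by the beta-gamma algebra, although we have not seen (a) recorded. Part (a) shows at once that the jumps are dense. It also identifies $\rho\mapsto W_xq^\rho_x$ as the distribution function of a Dirichlet process \cite{Fer} with Lebesgue base measure on $[0,\alpha]$. By \cite[Thm.~3.12]{JR}, this random measure is the quenched law of the direction of the competition interface, in the parameter $\rho$.\hfill$\triangle$
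\end{remark}

\section{Proofs in the general environment}\label{s:pfgen}

\subsection{Update map}
The map $D$ appears whenever a first-order linear recursion is solved.

\begin{lemma}\label{l:row}
Let $f,g,Y\in\R_{>0}^\Z$ satisfy $f_k=Y_k(f_{k-1}+g_k)$ for all $k$, and put $\pi_k=Y_kf_{k-1}/f_k\in(0,1)$. If $\prod_{k\le0}\pi_k=0$, then
\[
(f_k/f_{k-1})_k=D\bigl(Y,(g_k/g_{k-1})_k\bigr).
\]
The product vanishes almost surely if $(\pi_k)$ is a stationary random sequence.
\end{lemma}

\begin{proof}
Iteration gives $f_k=\sum_{i=n}^kg_iY_i\cdots Y_k+f_k\pi_n\cdots\pi_k$ for $n\le k$. Let $n\to-\infty$ and divide by $g_k$ to get $f_k/g_k=S\bigl(Y,(g_j/g_{j-1})_j\bigr)_k$. The formula now follows from \eqref{e:D}. In the stationary case, Poincar\'e recurrence prevents $\pi_k$ from tending to $1$ as $k\to-\infty$.
\end{proof}

Apply the lemma to \eqref{e:she}, with $f$ and $g$ equal to rows $t$ and $t-1$ of $Z^{\xi\sq}$. The factors $\pi$ are the variables $W_xp^{\xi\sq}_x$, which are stationary for each fixed direction. By Theorem A(b) they are bounded above by the factors of any rational direction $\eta\succ\xi$. Hence, on a single event of probability one,
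\begin{equation}\label{e:dyn}
I^{\xi\sq}(t)=D\bigl(W(t),I^{\xi\sq}(t-1)\bigr)\qquad\text{for all }\xi,\sq,t.
\end{equation}
With the axes interchanged, the same argument gives this recursion for the columns of $J^{\xi\sq}$.

\subsection{Ordering of stationary solutions}
We shall twice use the following standard fact.

\begin{lemma}\label{l:cob}
Let $U$ and $V$ be identically distributed real random variables. If $U-V$ is bounded above by an integrable variable, then $U-V$ is integrable with mean zero.
\end{lemma}

\begin{proof}
For every $s$, both $\Prob(V\le s<U)$ and $\Prob(U\le s<V)$ equal $\Prob(U>s)-\Prob(U>s,V>s)$. Integration over $s$ gives $\E(V-U)^+=\E(U-V)^+<\infty$.
\end{proof}

Call a random positive solution \emph{stationary with slope $m\in\R$} if the law of $(W_x,I_x)_{x\in\Z^2}$ is translation invariant, $\log I_0$ is integrable, and
\[
\lim_{n\to\infty}\frac1n\sum_{k=1-n}^0\log I_{(k,0)}=m\quad\text{almost surely.}
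\]
By Theorem A, $Z^{\xi\sq}$ is stationary with slope $\nabla\Lambda(\xi\sq)\cdot e_1$.

Given two positive solutions $Z,Z'$ for the same weights, put
\[
a_x=\log(p_x/p'_x),\qquad b_x=\log(q'_x/q_x).
\]
The two relations in \eqref{e:pq} imply, respectively,
\begin{equation}\label{e:flow}
\sgn a_x=\sgn b_x\qquad\text{and}\qquad a_x+b_x=a_{x-e_2}+b_{x-e_1}.
\end{equation}

\begin{proposition}\label{p:order}
Let $Z,Z'$ be stationary solutions for the same weights, with slopes $m,m'$. Suppose that the law of $(W,I,I')$ is translation invariant. Then almost surely $\sgn(I'_x-I_x)=\sgn(m'-m)$ for all $x$.
\end{proposition}

\begin{proof}
By \eqref{e:flow},
\begin{equation}\label{e:tri}
|a_x|+|b_x|=|a_{x-e_2}+b_{x-e_1}|\le|a_{x-e_2}|+|b_{x-e_1}|.
\end{equation}
The variables $a_x$ are integrable, so Lemma \ref{l:cob} shows that $|b_x|-|b_{x-e_1}|$ has mean zero. So does $|a_x|-|a_{x-e_2}|$. Hence equality holds in \eqref{e:tri} almost surely, which means that $a_{x-e_2}$ and $b_{x-e_1}$ do not have opposite signs.

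Put $s_x=\sgn a_x=\sgn b_x$. It follows from \eqref{e:flow} that, up to null sets,
\[
\{s_{x-e_r}=1\}\subset\{s_x=1\}\quad\text{and}\quad\{s_{x-e_r}=-1\}\subset\{s_x=-1\},\qquad r\in\{1,2\}.
\]
By stationarity, the two sides of each inclusion have equal probability. Therefore all $s_x$ are almost surely equal to one random sign $s$.

Let $\mathcal I$ be the $\sigma$-algebra of events invariant under horizontal translation. Since $a_x=\log I'_x-\log I_x=s|a_x|$, the ergodic theorem gives $m'-m=s\,\E[\,|a_0|\mid\mathcal I\,]$. The conditional expectation is positive on $\{s\ne0\}$, so $s=\sgn(m'-m)$.
\end{proof}

The next step is the coupling argument of Yamada and Watanabe \cite{YW}.

\begin{corollary}\label{c:uniq}
Fix the law of the weights and a slope $m$. There is a Borel function $F_m$ such that every stationary solution with slope $m$, on any probability space, satisfies $I_x=F_m\bigl((W_{x+y})_{y\in\Z^2}\bigr)$ almost surely for all $x$.
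\end{corollary}

\begin{proof}
Given two such solutions, possibly with the same law, couple them so that they have the same weights $W$ and are conditionally independent given $W$. By stationarity, the two conditional laws are almost surely covariant under translations, so the coupling is translation invariant. Proposition \ref{p:order} gives $I=I'$ almost surely. Independent variables that are almost surely equal are constant, so both conditional laws are the same point mass. Let $F_m(W)$ be its coordinate at the origin. Stationarity gives the formula at every $x$.
\end{proof}

By Theorem A(d), conditioning $I^{\xi\sq}_x$ on all the weights is the same as conditioning it on $(W_y)_{y\le x}$. Hence, for each fixed $\xi\sq$ and up to null sets,
\begin{equation}\label{e:adapt}
I^{\xi\sq}_x\text{ and }J^{\xi\sq}_x\text{ are functions of }(W_y)_{y\le x}.
\end{equation}

\subsection{Characterization of the joint distribution}

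\begin{proof}[Proof of Theorem \ref{t:law}]
By \eqref{e:dyn} and Theorem A(a) and (d), the Busemann rows form a stationary parallel process. By Corollary \ref{c:uniq}, they are covariant functions of an i.i.d.\ field, and so they are jointly ergodic under the horizontal shift.

Let $\mu$ be any shift-ergodic invariant distribution with logarithmic means $m_i$. Build the two-sided stationary chain $(X^1(t),\dots,X^N(t))_{t\in\Z}$ with marginal $\mu$, together with its driving weights $W$. Since $D$ commutes with the shift, this field is invariant under all translations of $\Z^2$.

Fix $i$, and put $I=X^i$ and $J(t)=S(W(t),I(t-1))$. From \eqref{e:D},
\[
\frac{J_x}{I_x}=\frac{J_{x-e_1}}{I_{x-e_2}}\qquad\text{and}\qquad J_x=W_x\Bigl(1+\frac{J_{x-e_1}}{I_{x-e_2}}\Bigr)=W_x\Bigl(1+\frac{J_x}{I_x}\Bigr).
\]
These are the relations \eqref{e:pq}. Thus $X^i$ is the ratio field of a stationary solution, whose slope is $m_i$ by the ergodicity of $\mu$. By Corollary \ref{c:uniq}, $X^i$ is the same function of its weights as $I^{\xi_i\sq_i}$. This holds for every $i$, so $\mu$ is the joint law of the Busemann rows.
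\end{proof}

\subsection{Discontinuities in the direction variable}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Work on the event where \eqref{e:dyn} and its column version hold, and take any two of the Busemann solutions. By Theorem A(b) we can label them so that $a_y,b_y\ge0$ for all $y$. Suppose that their ratios agree on one edge, so that $a_x=b_x=0$ for some $x$.

By \eqref{e:flow}, $a$ and $b$ also vanish at $x-e_1$ and $x-e_2$, and by induction on the whole quadrant $\{y\le x\}$. Since $D$ is causal, \eqref{e:dyn} carries the agreement upward, row by row, to the half-plane $\{y\cdot e_1\le x\cdot e_1\}$. The column recursion then carries it to the right. So two Busemann solutions agree on every edge or on none. Applied to $Z^{\xi-}$ and $Z^{\xi+}$, this proves the first claim of (b).

Now fix $\zeta\sq$ and $\eta\sq'$ with $\nabla\Lambda(\zeta\sq)\ne\nabla\Lambda(\eta\sq')$. The two solutions have different slopes, since otherwise they would coincide by Proposition \ref{p:order}, contrary to Theorem A(c). By the same proposition, they almost surely differ on every edge. Apply this to the countably many pairs $\xi-,\xi+$ with $\Lambda$ not differentiable at $\xi$ to complete (b).

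Apply it also to all pairs of rational directions with different gradients. If $\Lambda$ is not linear on $[\zeta,\eta]$, then $]\zeta,\eta[$ contains such a pair. Part (a) follows from this, Theorem A(b) and \eqref{e:pq}.
\end{proof}

\section{Proofs in the inverse-gamma environment}\label{s:pfig}

\subsection{Dual weights}
The \emph{dual weights} $\wh W_x=1/\wh w_x$ of a positive solution $Z$ are defined by
\[
\wh w_x=p_{x-e_2}+q_{x-e_1}.
\]
The following Darboux transformation is deterministic.

\begin{lemma}\label{l:darboux}
Let $Z$ be a positive solution and $Z'$ another solution for the same weights. Then
\begin{equation}\label{e:darboux}
\wh Z(x):=p_xZ'(x)-Z'(x-e_1)=Z'(x-e_2)-q_xZ'(x)
\end{equation}
is a solution for the dual weights of $Z$.
\end{lemma}

\begin{proof}
The two expressions agree by \eqref{e:she}, because $p_x+q_x=w_x$. Use the second at $x-e_1$ and the first at $x-e_2$. The terms $Z'(x-e_1-e_2)$ cancel, leaving
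\[
\wh Z(x-e_1)+\wh Z(x-e_2)=p_{x-e_2}Z'(x-e_2)-q_{x-e_1}Z'(x-e_1).
\]
At $x$, add $q_{x-e_1}$ times the first expression to $p_{x-e_2}$ times the second. The terms $Z'(x)$ cancel by \eqref{e:pq}, so $\wh w_x\wh Z(x)$ equals the same right-hand side.
\end{proof}

Assume \eqref{e:ig} from now on. The next lemma is the Burke property of \cite{Sep,GRSY}, and we include its proof for completeness.

\begin{lemma}\label{l:burke}
Let $\wh w$ be defined from $Z^\rho$, where $0<\rho<\alpha$. For each $x$, the following variables are mutually independent:
\[
p^\rho_{x-je_1}\sim\Ga(\alpha-\rho)\ \ (j\ge0),\qquad q^\rho_{x-je_2}\sim\Ga(\rho)\ \ (j\ge0),\qquad \wh w_y\sim\Ga(\alpha)\ \ (y\le x).
\]
\end{lemma}

\begin{proof}
By \eqref{e:pq}, the triple $(p_y,q_y,\wh w_y)$ is the image of $(p_{y-e_2},q_{y-e_1},w_y)$ under
\[
(p,q,w)\mapsto\Bigl(\frac{wp}{p+q},\ \frac{wq}{p+q},\ p+q\Bigr).
\]
This map preserves $\Ga(\alpha-\rho)\otimes\Ga(\rho)\otimes\Ga(\alpha)$. Indeed, under that law $p/(p+q)$, $p+q$ and $w$ are independent, and the map exchanges the last two, which have the same distribution.

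Take a rectangle of vertices. As inputs take independent variables with these three laws: $p$ on the row below it, $q$ on the column to its left, and $w$ inside it. Apply the map at its vertices one at a time, in any order that extends $\le$. After each step the current variables remain independent, with the same three laws.

At the end this gives the asserted independence within the rectangle, for $x$ its top right corner. At intermediate stages it shows that every subrectangle receives inputs of the original form. The laws on rectangles are therefore consistent and define a translation invariant solution on $\Z^2$. Each row of $p$ is i.i.d., so the slope is $-\psi_0(\alpha-\rho)$. By \eqref{e:slope} and Corollary \ref{c:uniq}, its ratios and weights have the same joint law as those of $Z^\rho$.
\end{proof}

\subsection{Removing one direction}
Fix $\rho\in(0,\alpha)$ and let $\wh W$ be the dual weights of $Z^\rho$. By Lemma \ref{l:burke}, they again satisfy \eqref{e:ig}. Through the functions $F_m$ of Corollary \ref{c:uniq}, they have their own Busemann ratios $\wh I^\sigma,\wh J^\sigma$ for $\sigma\in(0,\alpha)$. These have the same finite-dimensional distributions as $I^\sigma,J^\sigma$, and they satisfy \eqref{e:adapt} with $\wh W$ in place of $W$.

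\begin{proposition}\label{p:remove}
For each $\sigma\in(0,\alpha)\setminus\{\rho\}$, almost surely,
\begin{align}
I^\sigma&=D(I^\rho,\wh I^\sigma)\quad\text{on every row, if }\sigma>\rho,\label{e:rows}\\
J^\sigma&=D(J^\rho,\wh J^\sigma)\quad\text{on every column, if }\sigma<\rho.\label{e:cols}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:darboux} with $Z=Z^\rho$ and $Z'=Z^\sigma$, so that $\wh Z(x)=(p^\rho_x-p^\sigma_x)Z^\sigma(x)$. By Proposition \ref{p:order}, $\wh Z$ has the sign of $\sigma-\rho$ everywhere. Thus $U=|\wh Z|$ is a positive solution for $\wh W$.

We identify $U$ by its slope. With $\delta_x=|p^\rho_x-p^\sigma_x|$,
\[
\log\frac{U(x)}{U(x-e_1)}=\log I^\sigma_x-\bigl(\log\delta_{x-e_1}-\log\delta_x\bigr).
\]
The left-hand side exceeds $\log\wh W_x$. So the term in parentheses is bounded above by the integrable variable $\log I^\sigma_x-\log\wh W_x$, and it has mean zero by Lemma \ref{l:cob}. The ratios of $U$ and the weights $\wh W$ are covariant functions of $W$, hence stationary and ergodic under the horizontal shift. Therefore $U$ is a stationary solution for $\wh W$ with the same slope as $Z^\sigma$. By Corollary \ref{c:uniq}, its ratios are $\wh I^\sigma$ and $\wh J^\sigma$.

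Finally, the two expressions in \eqref{e:darboux} can be rewritten as
\begin{align*}
Z^\sigma(x)&=I^\rho_x\,[Z^\sigma(x-e_1)+U(x)]\quad\text{if }\sigma>\rho,\\
Z^\sigma(x)&=J^\rho_x\,[Z^\sigma(x-e_2)+U(x)]\quad\text{if }\sigma<\rho.
\end{align*}
Apply Lemma \ref{l:row} along rows in the first case and along columns in the second. The factors $\pi$ are $I^\rho_x/I^\sigma_x$ and $J^\rho_x/J^\sigma_x$ respectively, and both are stationary.
\end{proof}

\subsection{Distribution on a lattice level}

\begin{proof}[Proof of Theorem \ref{t:level}]
We first show by induction on $N$ that
\begin{equation}\label{e:ind}
\bigl(I^{\rho_1}(t),\dots,I^{\rho_N}(t)\bigr)\overset d=\mathbf D(Y^1,\dots,Y^N).
\end{equation}
The case $N=1$ is contained in Lemma \ref{l:burke}. For $N\ge2$, take $\rho=\rho_1$ in \eqref{e:rows}:
\[
\bigl(I^{\rho_2}(t),\dots,I^{\rho_N}(t)\bigr)=\mathbf T_{I^{\rho_1}(t)}\bigl(\wh I^{\rho_2}(t),\dots,\wh I^{\rho_N}(t)\bigr).
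\]
By the induction hypothesis, the hatted tuple is distributed as $\mathbf D(Y^2,\dots,Y^N)$. By \eqref{e:adapt}, it is a function of the rows $\wh W(s)$ with $s\le t$. These rows are independent of $I^{\rho_1}(t)$, as we see from Lemma \ref{l:burke} with $x=(k,t)$ and $k\to\infty$. So \eqref{e:ind} follows from \eqref{e:bD}.

By \eqref{e:dyn}, the Busemann rows at level $t$ are the image under $\mathbf T_{W(t)}$ of those at level $t-1$, which are independent of $W(t)$. One more use of \eqref{e:bD} adds the component $W(t)\overset d=Y^0$.
\end{proof}

\subsection{Distribution across an edge}
Fix $x$, and collect the ratios on the two half-lines that end at $x$:
\[
H^\sigma=(I^\sigma_{x-je_1})_{j\ge0},\qquad V^\sigma=(J^\sigma_{x-je_2})_{j\ge0}.
\]
The next statement is a variant of Shen's independence property \cite{Shen}, with several directions allowed on each edge. Shen deduced that property from the joint law on a level. Here it comes directly from Proposition \ref{p:remove}.

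\begin{proposition}\label{p:corner}
Let $L,R\subset(0,\alpha)$ be finite sets such that $\lambda\le\sigma$ whenever $\lambda\in L$ and $\sigma\in R$. Then $(V^\lambda)_{\lambda\in L}$ is independent of $(H^\sigma)_{\sigma\in R}$.
\end{proposition}

\begin{proof}
We use induction on $|L|$, the empty case being trivial. Take $\rho=\max L$ in Proposition \ref{p:remove}, and put
\[
\wh V=(\wh V^\lambda)_{\lambda\in L\setminus\{\rho\}},\qquad \wh H=(\wh H^\sigma)_{\sigma\in R\setminus\{\rho\}},
\]
where the hats refer to the dual environment of $Z^\rho$. Since $D$ is causal, \eqref{e:cols} makes $(V^\lambda)_{\lambda\in L}$ a function of $(V^\rho,\wh V)$. Likewise, \eqref{e:rows} makes $(H^\sigma)_{\sigma\in R}$ a function of $(H^\rho,\wh H)$.

By the induction hypothesis, $\wh V$ and $\wh H$ are independent. By \eqref{e:adapt}, both are functions of $(\wh W_y)_{y\le x}$. Lemma \ref{l:burke} now shows that $V^\rho$, $H^\rho$, $\wh V$ and $\wh H$ are mutually independent.
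\end{proof}

\begin{proof}[Proof of Theorem \ref{t:edge}]
Let $0=\rho_0<\rho_1<\dots<\rho_{N+1}=\alpha$, and drop the subscript $x$. Since $p^\rho+q^\rho=w$ for every $\rho$, each increment can be written in two ways:
\[
g_i:=q^{\rho_i}-q^{\rho_{i-1}}=p^{\rho_{i-1}}-p^{\rho_i},\qquad 1\le i\le N+1.
\]
For $1\le n\le N$, the vector $(g_1,\dots,g_n)$ is a function of $q^{\rho_1},\dots,q^{\rho_n}$, and $g_{n+1}$ is a function of $p^{\rho_n},\dots,p^{\rho_N}$. By Proposition \ref{p:corner} the two are independent. Hence all the $g_i$ are independent. We have $g_1+\dots+g_n=q^{\rho_n}\sim\Ga(\rho_n)$ for $1\le n\le N+1$, so division of Laplace transforms gives $g_n\sim\Ga(\rho_n-\rho_{n-1})$. This proves (a).

For (b), note that $p^{\rho_i}=g_{i+1}+\dots+g_{N+1}$. By the beta-gamma algebra, $p^0=w$ and the quotients $p^{\rho_i}/p^{\rho_{i-1}}$, $1\le i\le N$, are independent. Moreover, $p^\sigma/p^\rho\sim\mathrm{Beta}(\alpha-\sigma,\sigma-\rho)$ for $0\le\rho<\sigma<\alpha$. Thus $-\log p^\rho$ starts from $\log W_x$ and has independent increments, which are also independent of its initial value. Their Laplace transforms are, for $u\ge0$,
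\begin{align*}
\E\bigl[(p^\sigma/p^\rho)^u\bigr]
&=\frac{\Gamma(\alpha-\sigma+u)\,\Gamma(\alpha-\rho)}{\Gamma(\alpha-\sigma)\,\Gamma(\alpha-\rho+u)}
=\exp\Bigl\{-\int_\rho^\sigma\bigl[\psi_0(\alpha-s+u)-\psi_0(\alpha-s)\bigr]\,ds\Bigr\}\\
&=\exp\Bigl\{-\int_\rho^\sigma\!\!\int_0^\infty(1-e^{-uy})\,\frac{e^{-y(\alpha-s)}}{1-e^{-y}}\,dy\,ds\Bigr\},
\end{align*}
where the last step is Gauss's integral for $\psi_0$. This is the Laplace transform of the sum of $y$ over the points $(s,y)\in\mathcal N$ with $\rho<s\le\sigma$. So the two processes in (b) have the same finite-dimensional distributions.

The Busemann process is c\`adl\`ag in $\rho\in(0,\alpha)$ by Theorem A(b). It is right-continuous at $0$ because $q^\rho\sim\Ga(\rho)$ decreases to $0$ as $\rho\searrow0$. The Poisson sum is also c\`adl\`ag, so the two laws on path space coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEMSS} E.~Bates, E.~Emrah, J.~Martin, T.~Sepp\"al\"ainen and E.~Sorensen, Permutation invariance in last-passage percolation and the distribution of the Busemann process, \emph{Probab. Theory Related Fields} (2026). arXiv:2506.12641.

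\bibitem{BFS} E.~Bates, W.-T.~Fan and T.~Sepp\"al\"ainen, Intertwining the Busemann process of the directed polymer model, \emph{Electron. J. Probab.} 30 (2025). arXiv:2307.10531.

\bibitem{BS} O.~Busani and T.~Sepp\"al\"ainen, Non-existence of bi-infinite polymers, \emph{Electron. J. Probab.} 27 (2022), Paper No.~14.

\bibitem{Cha} C.~S.~Chang, On the input-output map of a $G/G/1$ queue, \emph{J. Appl. Probab.} 31 (1994), 1128--1133.

\bibitem{DV} D.~Dauvergne and B.~Vir\'ag, The directed landscape from Brownian motion. arXiv:2405.00194.

\bibitem{DZ} D.~Dauvergne and L.~Zhang, The directed landscape in half-space. arXiv:2604.10020.

\bibitem{DGR} A.~Dunlap, C.~Graham and L.~Ryzhik, Stationary solutions to the stochastic Burgers equation on the line, \emph{Comm. Math. Phys.} 382 (2021), 875--949.

\bibitem{FS} W.-T.~Fan and T.~Sepp\"al\"ainen, Joint distribution of Busemann functions in the exactly solvable corner growth model, \emph{Probab. Math. Phys.} 1 (2020), 55--100.

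\bibitem{Fer} T.~S.~Ferguson, A Bayesian analysis of some nonparametric problems, \emph{Ann. Statist.} 1 (1973), 209--230.

\bibitem{FM} P.~A.~Ferrari and J.~B.~Martin, Stationary distributions of multi-type totally asymmetric exclusion processes, \emph{Ann. Probab.} 35 (2007), 807--832.

\bibitem{GRSY} N.~Georgiou, F.~Rassoul-Agha, T.~Sepp\"al\"ainen and A.~Yilmaz, Ratios of partition functions for the log-gamma polymer, \emph{Ann. Probab.} 43 (2015), 2282--2331.

\bibitem{Hof} C.~Hoffman, Geodesics in first passage percolation, \emph{Ann. Appl. Probab.} 18 (2008), 1944--1969.

\bibitem{JR} C.~Janjigian and F.~Rassoul-Agha, Busemann functions and Gibbs measures in directed polymer models on $\Z^2$, \emph{Ann. Probab.} 48 (2020), 778--816.

\bibitem{JR2} C.~Janjigian and F.~Rassoul-Agha, Uniqueness and ergodicity of stationary directed polymers on $\Z^2$, \emph{J. Stat. Phys.} 179 (2020), 672--689.

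\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Rooted Gibbs-DLR measures in planar directed polymers. arXiv:2608.09881.

\bibitem{Lig} T.~M.~Liggett, Coupling the simple exclusion process, \emph{Ann. Probab.} 4 (1976), 339--356.

\bibitem{New} C.~M.~Newman, A surface view of first-passage percolation, in \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995, 1017--1023.

\bibitem{OW} N.~O'Connell and J.~Warren, A multi-layer extension of the stochastic heat equation, \emph{Comm. Math. Phys.} 341 (2016), 1--33.

\bibitem{Sep} T.~Sepp\"al\"ainen, Scaling for a one-dimensional directed polymer with boundary conditions, \emph{Ann. Probab.} 40 (2012), 19--73. Corrected version: arXiv:0911.2446.

\bibitem{Shen} X.~Shen, Independence property of the Busemann function in exactly solvable KPZ models. arXiv:2308.11347.

\bibitem{YW} T.~Yamada and S.~Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

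\end{thebibliography}

\end{document}
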